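# Bifurcation into spectral gaps without convexity: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Troestler's theorem on bifurcation from the upper end of a spectral gap for a periodic semilinear Schrödinger equation with nonconvex nonlinear potential. We estimate the quadratic part of the energy first, which reduces the bound on the minimax level to maximizing a function of one real variable. Existence is proved along with the rates, using only the classical linking theorem. The argument also gives the energy rate for all subcritical exponents; the original proof treats only $\beta<2+4/N$.

## 1. The theorem

Let $L=-\Delta+V$ on $L^2(\mathbb R^N)$, with domain $H^2(\mathbb R^N)$, and consider

$$
Lu-f(x,u)=\lambda u,\qquad u\in H^1(\mathbb R^N). \tag{1}
$$

Put $F(x,t)=\int_0^t f(x,s)\,ds$. Let $2^*=2N/(N-2)$ if $N\ge3$, and $2^*=\infty$ otherwise. The hypotheses are those of [T].

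- **(f1)** $V\in L^\infty(\mathbb R^N)$ and $f\in C(\mathbb R^N\times\mathbb R)$ are real and $\mathbb Z^N$-periodic in $x$, and $0\notin\sigma(L)$.
- **(f2)** $|f(x,t)|\le c(1+|t|^{p-1})$ for some $c>0$ and $2<p<2^*$.
- **(f3)** $f(x,t)=o(|t|)$ as $t\to0$, uniformly in $x$.
- **(f4)** $0\le\alpha F(x,t)\le f(x,t)t$ for some $\alpha>2$.
- **(f5)** $\liminf_{|t|\to\infty}\min_xF(x,t)>0$.
- **(f6)** $F(x,t)\ge B(x)|t|^\beta$ for all $x$ and all $t$ near $0$, where $\beta<2^*$ and $B\in L^\infty(\mathbb R^N)\setminus\{0\}$ is nonnegative and $\mathbb Z^N$-periodic.

Conditions (f3) and (f6) force $\beta>2$. Let $(a,b)$ be the component of $\mathbb R\setminus\sigma(L)$ containing $0$. Thus $b\in\sigma(L)$, and $a=-\infty$ is allowed. Weak solutions of (1) are the critical points of

$$
\mathcal E_\lambda(u)=\frac12\int_{\mathbb R^N}\big(|\nabla u|^2+(V-\lambda)u^2\big)-\int_{\mathbb R^N}F(x,u).
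$$

**Theorem.** *Assume (f1)–(f6). For every $\lambda\in(a,b)$ there is a nontrivial solution $u_\lambda$ of (1) such that, as $\lambda\uparrow b$,*

$$
0\le\mathcal E_\lambda(u_\lambda)=O\big((b-\lambda)^{\frac{\beta}{\beta-2}-\frac N2}\big),
\qquad
\|u_\lambda\|_{H^1}=O\big((b-\lambda)^{\frac1{\beta-2}-\frac N4}\big).
$$

*In particular $\mathcal E_\lambda(u_\lambda)\to0$. If $\beta<2+4/N$, then also $\|u_\lambda\|_{H^1}\to0$.*

### Previous work

For convex $F$, bifurcation into gaps is due to Heinz, Küpper and Stuart; see [HKS, S]. The use of a truncated Bloch wave as a test function comes from that line of work.

Without convexity, existence was proved by Troestler and Willem [TW] and by Kryszewski and Szulkin [KS], using infinite-dimensional linking. Pankov and Pflüger [PP] obtained existence by periodic approximation, an idea going back to Rabinowitz; see the survey [P].

The theorem above is Troestler's [T, Theorem 1], where the norm bound is stated for $\beta<2+4/N$. I know of no later simplification. Luo, Ruf and Tarsi [LRT] prove an analogue for the Choquard equation, using the Kryszewski–Szulkin theorem and a convex nonlinear term.

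The proof in [T] projects a truncated Bloch wave onto the positive spectral subspace and then estimates the nonlinear term. It relies on four ingredients:

1. The generalized linking theory of [KS], with its weak topology and degree, adapted to (f1)–(f5).
2. The $L^\infty$-continuity of the spectral projections, deduced from the $p$-independence of the $L^p$ spectrum [T, Appendix A].
3. A specially constructed convex minorant of $\min\{|t|^\alpha,|t|^\beta\}$ [T, Appendix B].
4. Mean values of almost periodic functions, and the resulting asymptotics for the projected wave [T, Section 1].

### What is new

The proof below uses none of these four ingredients. The new step is Lemma 1. We leave the truncated Bloch wave $w$ unprojected. For $\lambda$ near $b$, we show that on the span of $w$ and the negative spectral subspace, the quadratic form of $L-\lambda$ is at most

$$
C(b-\lambda)\int_\Omega u^2 .
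$$

Here $\Omega$ is a set of measure $O((b-\lambda)^{-N/2})$ on which $B$ is bounded away from zero. The energy can then be maximized pointwise, so convexity plays no role.

This also completes the proof of the theorem as originally stated. The energy rate is asserted in [T] for all $\beta<2^*$, but [T, Proposition 4] proves it under the extra assumption $\beta<2+4/N$. Lemma 1 needs no such assumption.

Sections 4 and 5 are streamlined versions of standard arguments from [KS, PP, P, T]. They are written out so that no result about the nonlinear equation has to be quoted.

## 2. Tools and notation

Besides the Sobolev and Rellich theorems, we use three classical results.

**Floquet–Bloch theorem** ([E, Chapter 6], [RS, §XIII.16]). *Let $V$ be real, bounded and periodic with respect to a lattice $\Lambda$. Then $\mu\in\sigma(L)$ if and only if $L\Psi=\mu\Psi$ has a nonzero solution $\Psi\in H^2_{\rm loc}(\mathbb R^N;\mathbb C)$ with $\Psi(x+j)=e^{i\theta\cdot j}\Psi(x)$ for some $\theta\in\mathbb R^N$ and all $j\in\Lambda$.* Such a solution is called a Bloch wave.

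**Unique continuation** ([FG] together with [JK]). *For bounded $V$, a nonzero $H^2_{\rm loc}$ solution of $L\Psi=\mu\Psi$ on $\mathbb R^N$ is nonzero almost everywhere.* (For $N\le2$, add dummy variables.) We use this only to know that $B\Psi\not\equiv0$. That fact is also needed in [T, (B5)].

**Rabinowitz's linking theorem** ([R, Theorem 5.3]). *Let $H=Y\oplus Z$ be a Hilbert space, with $\dim Y<\infty$ and $Z$ closed, and let $w\in H\setminus Y$. Suppose that $E\in C^1(H)$ satisfies the Palais–Smale condition and that:*

- *$E\le0$ on $Y$;*
- *$E$ has positive infimum on some sphere of $Z$ centred at $0$;*
- *$E\le0$ on $Y\oplus\mathbb Rw$ outside a bounded set.*

*Then $E$ has a critical point $u$ with $0<E(u)\le\sup_{Y\oplus\mathbb Rw}E$.*

The theorem is usually stated with $w\in Z$. Replacing $w$ by its $Z$-component does not change $Y\oplus\mathbb Rw$.

**Constants.** Fix any $\lambda_0\in(a,b)$. It suffices to treat $\lambda\in[\lambda_0,b)$. Set

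$$
\varepsilon=b-\lambda,\qquad \gamma=\min\{1,\lambda_0-a\},\qquad p'=\frac p{p-1}.
$$

Positive constants $C$ are independent of $\lambda$ and of the integer $k$ below. Constants $C_\lambda$ may depend on $\lambda$, but not on $k$. Note that $\varepsilon\le C$.

**The nonlinearity.** By (f2) and (f3), for every $\kappa>0$,

$$
|f(x,t)|\le\kappa|t|+C_\kappa|t|^{p-1}. \tag{2}
$$

By (f4), $F(x,t)/|t|^\alpha$ is nondecreasing in $|t|$ on each half-line, and hence so is $F(x,t)/t^2$. With (f5), this gives

$$
F(x,t)\ge C^{-1}|t|^\alpha-C. \tag{3}
$$

**The periodic problem.** For $k\in\mathbb N$ let $T_k=[-k,k)^N$. Let $H_k$ be the space of real $2k\mathbb Z^N$-periodic functions in $H^1_{\rm loc}$, with the $H^1(T_k)$ norm $\|\cdot\|$ and dual norm $\|\cdot\|_*$. Unmarked integrals and the $L^q$ norms $|\cdot|_q$ are over $T_k$. Summing Sobolev's inequality over the unit lattice cells $I\subset T_k$ gives

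$$
|v|_p^2\le\sum_I\|v\|_{L^p(I)}^2\le C\|v\|^2. \tag{4}
$$

Regard $A=L-\lambda$ as a map $H_k\to H_k^*$, write $f(u)=f(\cdot,u)$, and put

$$
Q(u)=\langle Au,u\rangle,\qquad E(u)=\tfrac12Q(u)-\int F(x,u).
$$

Then $E\in C^1(H_k)$ and $E'(u)=Au-f(u)$.

With periodic boundary conditions on $T_k$, the operator $L$ is bounded below and has compact resolvent. Its eigenfunctions are Bloch waves for the lattice $2k\mathbb Z^N$, so it has no eigenvalue in $(a,b)$. Let $Y$ be the finite-dimensional span of the eigenfunctions with eigenvalue below $b$, and let $Z$ be its $L^2$-orthogonal complement in $H_k$. For $y\in Y$ and $z\in Z$,

$$
Q(y)\le-\gamma|y|_2^2,\qquad Q(z)\ge\varepsilon|z|_2^2,\qquad \langle Ay,z\rangle=0. \tag{5}
$$

## 3. The level estimate

**Lemma 1.** *There are finite numbers $m_\lambda$, independent of $k$, with*

$$
m_\lambda=O\big(\varepsilon^{\frac\beta{\beta-2}-\frac N2}\big)\quad\text{as }\varepsilon\to0,
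$$

*and the following property. For each $\lambda$ and all large $k$, there is $w\in H_k\setminus Y$ such that $E\le m_\lambda$ on $Y\oplus\mathbb Rw$.*

**Proof.** *The test function.* Let $\Psi$ be a Bloch wave for $\mathbb Z^N$ with $L\Psi=b\Psi$. Then $|\Psi|$ and $|\nabla\Psi|$ are periodic, and $B\Psi\not\equiv0$. After multiplying $\Psi$ by a constant, we can fix $\delta>0$ such that the periodic set $\{B\ge\delta,\ |\Psi|\ge2\}$ has positive measure.

Let $R=\lceil\varepsilon^{-1/2}\rceil$. Wherever $|\Psi|\ge2$, the real or imaginary part of $\Psi$ has modulus at least $1$. So for one of the real solutions $\psi\in\{\operatorname{Re}\Psi,\operatorname{Im}\Psi\}$, the set

$$
\Omega=\{x\in[0,R]^N:\ B(x)\ge\delta,\ |\psi(x)|\ge1\}
$$

satisfies $C^{-1}R^N\le|\Omega|\le R^N$.

Fix a real $\eta\in C_c^\infty((-2,2)^N)$ equal to $1$ on $[0,1]^N$. Put $\chi(x)=\eta(x/R)$ and $w=\chi\psi$. Then $w$ is supported in $K=[-2R,2R]^N$, so for $k>2R$ it extends periodically to an element of $H_k$. From $L\psi=b\psi$ we get

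$$
Aw=\varepsilon w-2\nabla\chi\cdot\nabla\psi-\psi\Delta\chi,
\qquad
Q(w)=\int\big(\varepsilon\chi^2+|\nabla\chi|^2\big)\psi^2>0.
$$

For the second identity, test the equation with $\chi^2\psi$. In particular $w\notin Y$. Since $|\nabla\chi|+|\Delta\chi|\le C\sqrt\varepsilon$ and $\int_K(\psi^2+|\nabla\psi|^2)\le CR^N$,

$$
|Aw|_2^2+Q(w)\le C\varepsilon|\Omega|. \tag{6}
$$

Now let $u=y+sw$, with $y\in Y$ and $s\in\mathbb R$.

*The bound for small $\varepsilon$.* By (5), Young's inequality and (6),

$$
\begin{aligned}
Q(u)&=Q(y)+2s\langle Aw,y\rangle+s^2Q(w)\\
&\le-\tfrac\gamma2|y|_2^2+s^2\big(\tfrac2\gamma|Aw|_2^2+Q(w)\big)\\
&\le-\tfrac\gamma2|y|_2^2+Ms^2|\Omega|,
\end{aligned}
$$

where $M=C\varepsilon$. On $\Omega$ we have $|w|\ge1$, so $s^2\le(u-y)^2\le2u^2+2y^2$ there. Integrate this over $\Omega$. Once $M\le\gamma/4$, the term in $y$ is absorbed, and $Q(u)\le2M\int_\Omega u^2$. Since $F\ge0$,

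$$
E(u)\le\int_\Omega\big(Mu^2-F(x,u)\big). \tag{7}
$$

Put $\tau=(M/\delta)^{1/(\beta-2)}$. For small $\varepsilon$ and $x\in\Omega$, (f6) gives $F(x,\pm\tau)\ge\delta\tau^\beta=M\tau^2$. By the monotonicity of $F/t^2$, the integrand in (7) is nonpositive where $|u|\ge\tau$. Elsewhere it is at most $M\tau^2$. Hence

$$
E(u)\le M\tau^2R^N\le C\varepsilon^{\frac\beta{\beta-2}-\frac N2}.
$$

*A finite bound for the remaining $\lambda$.* Expanding $Q(u-sw)=Q(y)\le0$ gives

$$
Q(u)\le2s\langle Aw,u\rangle-s^2Q(w)\le\frac{\langle Aw,u\rangle^2}{Q(w)}\le\frac{|Aw|_2^2}{Q(w)}\int_Ku^2.
$$

Neither the last quotient nor $K$ depends on $k$. So by (3) and $F\ge0$,

$$
E(u)\le|K|\,\sup_{t\in\mathbb R}\big(C_\lambda t^2-C^{-1}|t|^\alpha+C\big)<\infty .\qquad\blacksquare
$$

## 4. A priori estimates

Put $J(u)=\int f(x,u)u$, which is nonnegative by (f4).

**Lemma 2.** *For all $u\in H_k$,*

$$
\varepsilon\|u\|^2\le C\big(|Q(u)|+\|Au\|_*^2\big), \tag{8}
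$$

$$
\|u\|\le C_\lambda\|Au\|_*, \tag{9}
$$

$$
\|f(u)\|_*\le C\big(J(u)^{1/2}+J(u)^{1/p'}\big). \tag{10}
$$

**Proof.** Write $u=y+z$ with $y\in Y$ and $z\in Z$. Since $\|v\|^2\le Q(v)+C|v|_2^2$ for all $v$, (5) gives

$$
\|y\|^2\le C|Q(y)|,\qquad \varepsilon\|z\|^2\le CQ(z).
$$

Also $|Q(y)|=|\langle Au,y\rangle|\le\|Au\|_*\|y\|$, whence $|Q(y)|\le C\|Au\|_*^2$. As $Q(z)=Q(u)+|Q(y)|$, we obtain (8). Then (9) follows from $|Q(u)|\le\|Au\|_*\|u\|$.

By (2) and $f(x,t)t=|f(x,t)||t|$, we have $|f|^2\le Cft$ for $|t|\le1$ and $|f|^{p'}\le Cft$ for $|t|>1$. Hölder's inequality on $\{|u|\le1\}$ and on $\{|u|>1\}$ gives

$$
\int|f(u)v|\le CJ(u)^{1/2}|v|_2+CJ(u)^{1/p'}|v|_p .
$$

With (4), this proves (10). ∎

## 5. Proof of the theorem

Fix $\lambda$, and take $k$ large and $w$ as in Lemma 1.

**Step 1: periodic solutions.** By (f4),

$$
E(u)-\tfrac12\langle E'(u),u\rangle=\int\big(\tfrac12f(x,u)u-F(x,u)\big)\ge\big(\tfrac12-\tfrac1\alpha\big)J(u), \tag{11}
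$$

and the integrand is nonnegative.

Suppose that $E(v_n)$ is bounded and $E'(v_n)\to0$. Then $J(v_n)=O(1+\|v_n\|)$ by (11), and $Av_n=f(v_n)+o(1)$ in $H_k^*$. By (9) and (10),

$$
\|v_n\|=O\big((1+\|v_n\|)^{1/p'}\big),
$$

so $(v_n)$ is bounded. Along a subsequence, $v_n$ converges in $L^p(T_k)$, and hence $f(v_n)$ converges in $L^{p'}(T_k)$. Thus $Av_n$ converges in $H_k^*$, and $v_n$ converges in $H_k$ by (9). This is the Palais–Smale condition.

The three geometric conditions of the linking theorem also hold:

- On $Y$ we have $E\le0$, by (5) and $F\ge0$.
- On $Z$ we have $Q(z)\ge\varepsilon\|z\|^2/C$, while $\int F(x,z)=o(\|z\|^2)$ as $z\to0$ by (2) and (4).
- On the finite-dimensional space $Y\oplus\mathbb Rw$, (3) gives $E(u)\to-\infty$ as $\|u\|\to\infty$.

So $E$ has a critical point $u_k\neq0$ with $E(u_k)\le m_\lambda$. It satisfies $Au_k=f(u_k)$, so $Q(u_k)=J(u_k)\le Cm_\lambda$ by (11). Now (8) and (10) give

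$$
\varepsilon\|u_k\|^2\le C\big(m_\lambda+m_\lambda^{2/p'}\big). \tag{12}
$$

**Step 2: nonvanishing.** Let $\nu_k=\max_I\|u_k\|_{L^p(I)}$. By (2), Hölder's inequality on each cell, and (4),

$$
\begin{aligned}
\int|f(u_k)v|&\le\kappa|u_k|_2|v|_2+C_\kappa\nu_k^{p-2}\sum_I\|u_k\|_{L^p(I)}\|v\|_{L^p(I)}\\
&\le\big(\kappa+CC_\kappa\nu_k^{p-2}\big)\|u_k\|\,\|v\|.
\end{aligned}
$$

Since $Au_k=f(u_k)$ and $u_k\ne0$, (9) yields $1\le C_\lambda(\kappa+CC_\kappa\nu_k^{p-2})$. Taking $\kappa=1/(2C_\lambda)$ shows that $\inf_k\nu_k>0$. Integer translations preserve $E$ and the norm, so we may assume that the maximum defining $\nu_k$ is attained on $[0,1)^N$.

**Step 3: the limit $k\to\infty$.** By (12), a subsequence of $(u_k)$ converges to some $u_\lambda$ weakly in $H^1_{\rm loc}(\mathbb R^N)$, strongly in $L^p_{\rm loc}(\mathbb R^N)$, and almost everywhere. By Step 2, $u_\lambda\ne0$. Every ball lies in $T_k$ for large $k$, so lower semicontinuity on balls gives $u_\lambda\in H^1(\mathbb R^N)$ and

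$$
\varepsilon\|u_\lambda\|_{H^1}^2\le C\big(m_\lambda+m_\lambda^{2/p'}\big). \tag{13}
$$

We have $f(u_k)\to f(u_\lambda)$ in $L^{p'}_{\rm loc}$, so $u_\lambda$ solves (1) in distributions. By (2) and density, $\mathcal E_\lambda'(u_\lambda)=0$. Apply Fatou's lemma to the nonnegative integrands in (11), extended by zero outside $T_k$:

$$
0\le\mathcal E_\lambda(u_\lambda)=\int_{\mathbb R^N}\big(\tfrac12f(x,u_\lambda)u_\lambda-F(x,u_\lambda)\big)\le\liminf_kE(u_k)\le m_\lambda .
$$

**Step 4: the rates.** Lemma 1 now gives the energy rate. Its exponent is positive because $\beta<2^*$, so $m_\lambda\to0$ as $\lambda\uparrow b$. Since $2/p'>1$, (13) then gives

$$
\|u_\lambda\|_{H^1}^2=O(m_\lambda/\varepsilon)=O\big(\varepsilon^{\frac2{\beta-2}-\frac N2}\big).
$$

The last exponent is positive exactly when $\beta<2+4/N$. ∎
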